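\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\bbS{\mathbb{S}}
\def\e{\varepsilon}
\def\pS{p_{\rm S}}
\def\pJL{p_{\rm JL}}
\def\rE{{\rm E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Emden-Fowler equation on a cap]
{The supercritical Emden-Fowler equation\\ on a spherical cap: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosaka and Miyamoto described the branch of positive radial solutions of
$\Delta_{\bbS^N}U+U^p=0$ on geodesic balls of $\bbS^N$, with zero boundary
values, for $N\ge3$ and $p>(N+2)/(N-2)$. The radius of the ball tends to $\pi$
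as $U(0)\downarrow0$. As $U(0)\to\infty$ it tends to the radius of a singular
solution, and below the Joseph-Lundgren exponent it oscillates around this
limit. We give a short, self-contained proof of their theorem. In an explicit
complex coordinate, the logarithmic derivative of the difference of two
solutions is confined to a disk. Its real part shows that the regular solutions
form a Cauchy family, whose limit is the singular solution. Its imaginary part
gives the oscillation.
\end{abstract}

\maketitle

\section{Introduction and Main results}
Let $N\ge3$ and $p>1$. For $0<\Theta<\pi$ we write $S_\Theta$ for the cap of
geodesic radius $\Theta$ around the North Pole of the unit sphere $\bbS^N$. Our
subject is the set of radial solutions of
\begin{equation}\label{EFS}
\begin{cases}
\Delta_{\bbS^N}U+U^p=0,\quad U>0 & \textrm{in}\ S_\Theta,\\
U=0 & \textrm{on}\ \partial S_\Theta.
\end{cases}
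\end{equation}
Two exponents govern the problem, those of Sobolev and of
Joseph-Lundgren~\cite{JL73}:
\[
\pS:=\frac{N+2}{N-2},\qquad
\pJL:=\begin{cases}
1+\frac{4}{N-4-2\sqrt{N-1}}, & N\ge11,\\
\infty, & 3\le N\le10.
\end{cases}
\]
On a Euclidean ball, Poho\v{z}aev's identity rules out regular solutions for
$p\ge\pS$. Large caps behave differently. Bandle-Peletier~\cite{BP99} found
solutions for $N=3$, $p=5$ and $\Theta>\frac\pi2$, and
Kosaka-Miyamoto~\cite{KM19} treated the whole range $p>\pS$. The purpose of
this paper is to simplify the proof of the main theorem of \cite{KM19}.

Put $f(u):=|u|^{p-1}u$. In terms of the distance $\theta$ from the pole, the
equation for radial functions is
\begin{equation}\label{ODE}
U''+(N-1)\cot\theta\,U'+f(U)=0,\qquad 0<\theta<\pi.
\end{equation}
For $\Gamma>0$, let $U(\theta,\Gamma)$ be the solution with $U(0)=\Gamma$ and
$U'(0)=0$, and let $\Theta(\Gamma)$ be its first zero. The regular radial
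solutions of \eqref{EFS} correspond to the points of the curve
$\{(\Theta(\Gamma),\Gamma)\}$. The three statements below are Theorem~A,
Corollary~B and Theorem~C of \cite{KM19}.

\begin{maintheorem}\label{A}
Assume $N\ge3$ and $p>\pS$, and let $\Theta^*$ be as in Theorem~\ref{C}.\\
(i) $\Theta(\,\cdot\,)$ is a $C^1$-map from $(0,\infty)$ into $(0,\pi)$.\\
(ii) $\lim_{\Gamma\downarrow0}\Theta(\Gamma)=\pi$, and $\Theta'(\Gamma)<0$
whenever $p\Gamma^{p-1}\le N$.\\
(iii) $\lim_{\Gamma\to\infty}\Theta(\Gamma)=\Theta^*$.\\
(iv) For $p<\pJL$, the difference $\Theta(\Gamma)-\Theta^*$ takes both positive
and negative values at arbitrarily large $\Gamma$.
\end{maintheorem}

\begin{maincorollary}\label{B}
Assume $N\ge3$ and $p>\pS$. There are
$\underline{\Theta},\overline{\Theta}\in(0,\pi)$ for which the regular radial
solutions of \eqref{EFS} have the following properties.\\
(i) There is none for $\Theta<\underline{\Theta}$, and at least one for
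$\underline{\Theta}<\Theta<\pi$.\\
(ii) If $p<\pJL$, there is at least one for $\Theta=\underline{\Theta}$.\\
(iii) If $p<\pJL$, there are infinitely many for $\Theta=\Theta^*$.\\
(iv) For $\overline{\Theta}<\Theta<\pi$ there is exactly one, and it is
nondegenerate among radial functions.
\end{maincorollary}

\begin{maintheorem}\label{C}
Assume $N\ge3$ and $p>\pS$, and put
\[
\mu:=\frac{2}{p-1},\qquad a:=\{\mu(N-2-\mu)\}^{\mu/2}.
\]
Exactly one solution $U^*$ of \eqref{ODE} satisfies
\begin{equation}\label{sing}
U^*(\theta)=a\theta^{-\mu}(1+o(1))\quad\textrm{as}\ \theta\downarrow0,
\end{equation}
and it has a first zero $\Theta^*\in(0,\pi)$.
\end{maintheorem}
\noindent
In \cite{KM19} the factor $\theta^{-\mu}$ in \eqref{sing} is written in the
equivalent form $(\cos\frac\theta2)^{-(N-2)}(2\tan\frac\theta2)^{-\mu}$. By
uniqueness, our $\Theta^*$ is the same as theirs. That paper also contains
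separate results on $p\le\pS$ and on $p\to\infty$, which we do not discuss.

The substance of the theorem lies in Theorem~\ref{C} and in
Theorem~\ref{A}~(iii) and (iv). In \cite{KM19} these need three different
arguments. The singular solution is built first, by a fixed point argument that
splits into three cases and uses a decay estimate of
Merle-Peletier~\cite{MP91}. Convergence comes from a perturbed energy and two
compactness arguments. Oscillation comes from a further blow-up and a count of
the intersections of $U$ with $U^*$.

Related Euclidean problems have a large literature. Infinitely many turning
points were studied by Budd-Norbury~\cite{BN87}, by
Dolbeault-Flores~\cite{DF07} through the geometry of the phase space, and by
Guo-Wei~\cite{GW11} through Morse indices. Bizo\'n, {\it et al.}~\cite{BFPS21}
obtained asymptotic formulas for a Gross-Pitaevskii equation by constructing
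three families of solutions. Miyamoto-Naito~\cite{MN20} studied singular and
regular solutions for general nonlinearities, and Korman-Schmidt~\cite{KS25}
construct singular solutions by series. For an exponential equation on the
sphere, Li-Niu-Zhou~\cite{LNZ26} extract a singular limit along a subsequence
from an energy bound.

We now describe the method. After Emden's transformation, we encode a solution
and its derivative in one complex function $Z$. For two solutions near the
singular profile we show that
\[
\frac{d}{dt}\log(Z_1-Z_2)\in D,
\]
where $D$ is a fixed disk. It lies in the left half-plane for every $p>\pS$,
and also in the upper half-plane if $p<\pJL$. The first fact makes the regular
solutions a Cauchy family as $\Gamma\to\infty$. This yields the existence,
asymptotics and uniqueness of $U^*$ together with the convergence. The second
fact makes the difference from $U^*$ rotate, which yields the oscillation. This
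one inclusion replaces all three arguments above.

Several ingredients are borrowed. Section~2 is classical~\cite{F31,JL73}.
Section~3, the rescaling in Lemma~\ref{entry}, the use of a trapping region,
and the comparison with $\cos\theta$ in Section~6 follow \cite{KM19}. That a
contracting system has a single solution bounded in the past is a principle of
Demidovich; see \cite{PPWN04}. The angle in Section~7 is of Pr\"ufer type, and
the spiral behind it is the mechanism of \cite{JL73,BN87,DF07}. Our
contribution is the reduction to the inclusion above. No result of these papers
is assumed.

Section~2 collects standard facts, and Section~3 defines the branch. Section~4
contains the main estimate. From it we derive Theorem~\ref{C} and the
convergence in Section~5. Section~6 deals with small $\Gamma$. In Section~7 we
prove the oscillation and conclude the proofs of Theorem~\ref{A} and
Corollary~\ref{B}. Throughout, $N\ge3$ and $p>\pS$.

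\section{Known results}
Let $S_\e(r):=\e^{-1}\sin\e r$ for $\e>0$, and $S_0(r):=r$. The problem
\begin{equation}\label{eps}
(S_\e^{N-1}V')'+S_\e^{N-1}f(V)=0,\qquad V(0)=\Gamma,\quad V'(0)=0
\end{equation}
is the spherical one for $\e=1$ and the Euclidean one for $\e=0$. It is
equivalent to the Volterra equation
\begin{equation}\label{volt}
V'(r)=-\int_0^r\Bigl(\frac{S_\e(s)}{S_\e(r)}\Bigr)^{N-1}f(V(s))\,ds,
\qquad V(0)=\Gamma.
\end{equation}
On $0<s\le r\le r_0<\pi/\e$ the kernel is bounded, and it is continuous in
$\e\ge0$ in the supremum norm. Hence Picard iteration and Gronwall's inequality
apply as usual: the solution is unique and, as an element of $C^1[0,r_0]$, it
is $C^1$ in $\Gamma$ and continuous in $\e$. No solution of the differential
equation blows up inside $(0,\pi/\e)$, because
$G:=\frac12V'^2+\frac{1}{p+1}|V|^{p+1}$ satisfies
$|G'|\le2(N-1)|S_\e'/S_\e|\,G$.

We shall use the positive constants
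\[
\kappa:=\frac{N-2}{2}-\mu,\qquad b:=\mu(N-2-\mu)=a^{p-1},\qquad k:=(p-1)b.
\]
The inequality $\kappa>0$ is the assumption $p>\pS$. Since $k=2(N-2-\mu)$, we
have
\[
4(k-\kappa^2)=4(N-1)-(N-4-2\mu)^2 .
\]
Here $N-4-2\mu=2\kappa-2>-2\sqrt{N-1}$, and therefore
\begin{equation}\label{JL}
k>\kappa^2\iff 2\mu>N-4-2\sqrt{N-1}\iff p<\pJL .
\end{equation}

Emden's transformation is $y(t):=\theta^\mu U(\theta)$, $t:=\log\theta$. A dot
denotes $d/dt$. Then $\theta^{\mu+1}U'=\dot y-\mu y$, and \eqref{ODE} becomes
\begin{equation}\label{emden}
\ddot y+2\kappa\dot y-by+f(y)=h(t)(\dot y-\mu y),\qquad t<\log\pi,
\end{equation}
where $h(t):=(N-1)(1-e^t\cot e^t)\to0$ as $t\to-\infty$. Let $V_\rE$ solve
\eqref{eps} with $\e=0$ and $\Gamma=1$. Then $y_\rE(t):=e^{\mu t}V_\rE(e^t)$
solves \eqref{emden} on $\R$ with $h$ replaced by $0$.

\begin{lemma}\label{euclid}
The function $y_\rE$ is positive. The orbit $(y_\rE,\dot y_\rE)$ tends to
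$(a,0)$ as $t\to\infty$ and never equals $(a,0)$.
\end{lemma}
\begin{proof}
Along the orbit, $J:=\frac12\dot y^2-\frac b2y^2+\frac1{p+1}|y|^{p+1}$
satisfies $\dot J=-2\kappa\dot y^2$ and $J(-\infty)=0$. As $\dot y_\rE>0$ near
$t=-\infty$, it follows that $J<0$ on $\R$. In particular $y_\rE$ has no zero.
For $t\ge0$ the orbit stays in the compact set $\{J\le J|_{t=0},\ y>0\}$. Its
$\omega$-limit set is invariant and $J$ is constant there, so $\dot y=0$ on
this set and it consists of equilibria. The only equilibrium with $y>0$ is
$(a,0)$. A nonconstant orbit cannot reach it in finite time.
\end{proof}

\section{Parameterization of the branch}
With $\rho(\theta):=\sin^{N-1}\theta$, equation \eqref{ODE} reads
$(\rho U')'=-\rho f(U)$.

\begin{lemma}\label{zero}
Let $U$ solve \eqref{ODE}, with $U>0$ on $(0,\theta_0]$ and $U'(\theta_0)<0$.
Then $U$ has a first zero $\Theta\in(\theta_0,\pi)$, and $U'<0$ on
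$[\theta_0,\Theta]$.
\end{lemma}
\begin{proof}
As long as $U$ is positive, $\rho U'$ decreases. Thus $U'\le-c/\rho$ with $c>0$
from $\theta_0$ up to the first zero. This zero exists because
$\int_{\theta_0}^\pi d\theta/\rho=\infty$.
\end{proof}

By \eqref{volt}, the lemma applies to $U(\,\cdot\,,\Gamma)$ for every small
$\theta_0$. Hence $\Theta(\Gamma)\in(0,\pi)$, and $U'<0$ on
$(0,\Theta(\Gamma)]$. The first zero being simple, the implicit function
theorem shows that $\Theta(\Gamma)$ is of class $C^1$, with
\begin{equation}\label{deriv}
\Theta'(\Gamma)=-\frac{w(\Theta(\Gamma))}{U'(\Theta(\Gamma),\Gamma)},
\qquad w:=\partial_\Gamma U(\,\cdot\,,\Gamma).
\end{equation}

\section{Contraction and rotation}
Put $\beta:=\sqrt{k+\kappa^2}$ and introduce the complex coordinate
\[
Z:=\dot y+(\kappa+i\beta)(y-a).
\]
The map $(y,\dot y)\mapsto Z$ is an affine bijection from $\R^2$ to $\C$ that
sends $(a,0)$ to $0$. We write $Z_\Gamma(t)$ and $Z_\rE(t)$ for the curves that
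come from $U(\,\cdot\,,\Gamma)$ and $y_\rE$.

Since $f(a)=ba$ and $f'(a)=b+k$, equation \eqref{emden} says that $d:=y-a$
satisfies $\ddot d+2\kappa\dot d+kd=R(t,Z)$, where
\[
R(t,Z):=-\{f(y)-f(a)-f'(a)(y-a)\}+h(t)(\dot y-\mu y).
\]
With $u:=\dot d+\kappa d$ we have $Z=u+i\beta d$ and
\[
\dot u=-\kappa u+(\kappa^2-k)d+R,\qquad \dot d=u-\kappa d .
\]
These two equations combine into
\begin{equation}\label{Z}
\dot Z=F(t,Z):=\lambda Z+i\sigma\overline{Z}+R(t,Z),\qquad
\lambda:=-\kappa+\frac{ik}{\beta},\quad\sigma:=\frac{\kappa^2}{\beta}.
\end{equation}
We always have $\sigma<\kappa$, because $\kappa<\beta$. By \eqref{JL},
$\sigma<k/\beta$ exactly when $p<\pJL$. We can therefore fix $\delta>0$ so
small that the disk $D:=\{\xi\in\C;\ |\xi-\lambda|\le\sigma+\delta\}$ satisfies
\begin{equation}\label{disk}
\re\xi\le-\delta\ \ \textrm{on}\ D,\qquad\textrm{and}\qquad
\im\xi\ge\delta\ \ \textrm{on}\ D\ \ \textrm{if}\ p<\pJL.
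\end{equation}

Both $R$ and its real differential in $Z$ tend to $0$ as
$(t,Z)\to(-\infty,0)$. So for every small $\eta>0$ there is $T=T(\eta)<0$ such
that
\begin{equation}\label{small}
|R(t,Z_1)-R(t,Z_2)|\le\delta|Z_1-Z_2|,\qquad |R(t,0)|<\delta\eta
\end{equation}
for $t\le T$ and $Z_1,Z_2\in B:=\{|Z|\le\eta\}$. We fix such a pair $(\eta,T)$,
with $\eta$ so small that $y>0$ and $\dot y-\mu y<0$ on $B$. In other words,
$Z\in B$ implies $U>0>U'$.

\begin{lemma}\label{key}
Let $s\le T$. A solution of \eqref{Z} that lies in $B$ at time $s$ remains in
$B$ on $[s,T]$. If $\zeta$ is the difference of two distinct such solutions,
then for $s\le t\le T$,
\begin{equation}\label{main}
\frac{\dot\zeta(t)}{\zeta(t)}\in D\qquad\textrm{and}\qquad
|\zeta(t)|\le2\eta e^{-\delta(t-s)}.
\end{equation}
\end{lemma}
\begin{proof}
For $t\le T$ and distinct $Z_1,Z_2\in B$, \eqref{Z} and \eqref{small} give
\[
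\left|\frac{F(t,Z_1)-F(t,Z_2)}{Z_1-Z_2}-\lambda\right|\le\sigma+\delta .
\]
Take $Z_2=0$ and $|Z_1|=\eta$. Then
$\re\,(F(t,Z_1)/Z_1)\le-\delta+|R(t,0)|/\eta<0$, so solutions cannot leave $B$.
Distinct solutions never meet, so the same inequality gives
$\dot\zeta/\zeta\in D$. Finally,
$\frac{d}{dt}\log|\zeta|=\re\,(\dot\zeta/\zeta)\le-\delta$.
\end{proof}

The regular solutions enter $B$ at times that tend to $-\infty$. By
Lemma~\ref{euclid} we can fix $s_0$ with $0<|Z_\rE(s_0)|<\eta$. Let
\[
t_\Gamma:=s_0-\mu^{-1}\log\Gamma .
\]

\begin{lemma}\label{entry}
We have $Z_\Gamma(t_\Gamma)\to Z_\rE(s_0)$ as $\Gamma\to\infty$. For large
$\Gamma$, $Z_\Gamma\in B$ on $[t_\Gamma,T]$ and $U(\,\cdot\,,\Gamma)>0$ on
$[0,e^T]$.
\end{lemma}
\begin{proof}
Let $\e:=\Gamma^{-1/\mu}$. The function $V(r):=\Gamma^{-1}U(\e r,\Gamma)$
solves \eqref{eps} with initial value $1$. Hence $V\to V_\rE$ in
$C^1[0,e^{s_0}]$ as $\Gamma\to\infty$. The Emden transform of
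$U(\,\cdot\,,\Gamma)$ is given by $y(s+\log\e)=e^{\mu s}V(e^s)$, and
$t_\Gamma=s_0+\log\e$. This proves the first claim. Since $V_\rE>0$, it also
shows that $U(\,\cdot\,,\Gamma)>0$ on $[0,e^{t_\Gamma}]$ for large $\Gamma$.
On $[t_\Gamma,T]$ we apply Lemma~\ref{key}.
\end{proof}

\section{Singular solution and convergence as $\Gamma\to\infty$}
\begin{proof}[Proof of Theorem~\ref{C}]
Let $\Gamma'\ge\Gamma$ be large. Then $t_{\Gamma'}\le t_\Gamma$, so both
$Z_\Gamma$ and $Z_{\Gamma'}$ lie in $B$ at time $t_\Gamma$. By \eqref{main},
\[
|Z_{\Gamma'}(t)-Z_\Gamma(t)|\le2\eta e^{-\delta(t-t_\Gamma)}
\qquad(t_\Gamma\le t\le T).
\]
Since $t_\Gamma\to-\infty$, the family $Z_\Gamma$ is Cauchy, locally uniformly
on $(-\infty,T]$. Its limit $Z^*$ solves \eqref{Z} and takes values in $B$.
This reasoning applies to every small $\eta$, and the family $Z_\Gamma$ does
not depend on $\eta$. Thus $|Z^*|\le\eta$ near $-\infty$ for every small
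$\eta$, that is,
\begin{equation}\label{limit}
Z^*(t)\to0\quad\textrm{as}\ t\to-\infty .
\end{equation}
Let $U^*$ be the corresponding solution of \eqref{ODE}, continued to $(0,\pi)$.
Then \eqref{limit} gives \eqref{sing}. As $U^*>0>(U^*)'$ on $(0,e^T]$,
Lemma~\ref{zero} provides the first zero $\Theta^*\in(e^T,\pi)$.

Now take any solution with the behavior \eqref{sing}, so that $y(t)\to a$ as
$t\to-\infty$. By the mean value theorem, $\dot y(s_j)\to0$ along some sequence
$s_j\to-\infty$. Then $Z(s_j)\in B$ for large $j$, and \eqref{main} gives
$|Z(T)-Z^*(T)|\le2\eta e^{-\delta(T-s_j)}\to0$. Hence $Z=Z^*$.
\end{proof}

\begin{lemma}\label{conv}
As $\Gamma\to\infty$, $U(\,\cdot\,,\Gamma)\to U^*$ in $C^1_{loc}(0,\pi)$ and
$\Theta(\Gamma)\to\Theta^*$. For large $\Gamma$,
\begin{equation}\label{sign}
\sgn(\Theta(\Gamma)-\Theta^*)=\sgn U(\Theta^*,\Gamma).
\end{equation}
\end{lemma}
\begin{proof}
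The first claim follows from $Z_\Gamma(T)\to Z^*(T)$ by continuous dependence
on the data at $\theta=e^T$. Choose $\theta_1\in(\Theta^*,\pi)$ such that
$(U^*)'<0$ on $[e^T,\theta_1]$. For large $\Gamma$, the function
$U(\,\cdot\,,\Gamma)$ is positive on $[0,e^T]$ by Lemma~\ref{entry}, strictly
decreasing on $[e^T,\theta_1]$, and negative at $\theta_1$. So $\Theta(\Gamma)$
is its only zero in $[0,\theta_1]$, and the other two claims follow.
\end{proof}

\section{Uniqueness of small solutions}
\begin{lemma}\label{smallsol}
We have $\Theta(\Gamma)\to\pi$ as $\Gamma\downarrow0$. If $p\Gamma^{p-1}\le N$,
then $w(\Theta(\Gamma))<0$ and $\Theta'(\Gamma)<0$.
\end{lemma}
\begin{proof}
Write $\Theta=\Theta(\Gamma)$. Integrating \eqref{volt} over $[0,\Theta]$,
where $0\le U\le\Gamma$, we get
\[
\Gamma^{1-p}\le\int_0^{\Theta}\frac{1}{\rho(\theta)}
\int_0^\theta\rho(s)\,ds\,d\theta .
\]
The right-hand side is bounded when $\Theta$ stays away from $\pi$. This proves
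the first claim.

The functions $U$, $w$ and $\cos\theta$ solve $(\rho v')'+q\rho v=0$ on
$(0,\Theta)$ with $q=U^{p-1}$, $pU^{p-1}$ and $N$, respectively. If
$p\Gamma^{p-1}\le N$, then $U^{p-1}<pU^{p-1}<N$ there. We use Sturm's
comparison theorem, in which $\theta=0$ counts as a zero because the Wronskian
$\rho(v_1'v_2-v_1v_2')$ vanishes at $0$. Comparison with $U$ shows that $w$ has
a first zero $\theta_1\in(0,\Theta)$, and comparison with $w$ shows that
$\cos\theta$ vanishes in $(0,\theta_1)$. A further zero of $w$ in
$(\theta_1,\Theta]$ would force a second zero of $\cos\theta$ in $(0,\pi)$, so
there is none. Since $w(0)=1$ and $\theta_1$ is a simple zero, $w(\Theta)<0$.
Now \eqref{deriv} gives $\Theta'(\Gamma)<0$.
\end{proof}

\section{Infinitely many turning points}
\begin{lemma}\label{osc}
Assume $p<\pJL$. There is a continuous function $\phi$, defined for large
$\Gamma$, such that $\phi(\Gamma)\to\infty$ as $\Gamma\to\infty$ and
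\[
\sgn(\Theta(\Gamma)-\Theta^*)=\sgn\sin\phi(\Gamma).
\]
\end{lemma}
\begin{proof}
Let $t^*:=\log\Theta^*$ and $\zeta_\Gamma:=Z_\Gamma-Z^*$. The function
$\zeta_\Gamma$ has no zero, because $U(\,\cdot\,,\Gamma)$ and $U^*$ are
different solutions. By Lemma~\ref{entry} and \eqref{limit},
$\zeta_\Gamma(t_\Gamma)\to Z_\rE(s_0)\ne0$. So for large $\Gamma$ the number
$\zeta_\Gamma(t_\Gamma)$ has an argument $\phi_0(\Gamma)$ that is bounded and
continuous in $\Gamma$. Then
\[
\phi(\Gamma):=\phi_0(\Gamma)
+\int_{t_\Gamma}^{t^*}\im\frac{\dot\zeta_\Gamma}{\zeta_\Gamma}\,dt
\]
is an argument of $\zeta_\Gamma(t^*)$, and it is continuous in $\Gamma$.

On $[t_\Gamma,T]$ the integrand is at least $\delta$, by \eqref{main} and
\eqref{disk}. On the fixed interval $[T,t^*]$ it is bounded uniformly in large
$\Gamma$. Indeed, there $Z_\Gamma\to Z^*$ uniformly, and $F$ is Lipschitz in
$Z$ on bounded sets. Consequently
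\[
\phi(\Gamma)\ge\delta(T-t_\Gamma)-C\to\infty .
\]
Since $U^*(\Theta^*)=0$, we have
$\im\zeta_\Gamma(t^*)=\beta(\Theta^*)^\mu U(\Theta^*,\Gamma)$, and
\eqref{sign} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (i) was shown in Section~3. Parts (ii) and (iii) are
Lemmas~\ref{smallsol} and \ref{conv}. The function $\phi$ of Lemma~\ref{osc}
takes every large value, and (iv) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
The continuous function $\Theta(\Gamma)\in(0,\pi)$ has the limits $\pi$ at $0$
and $\Theta^*$ at $\infty$. Hence $\underline{\Theta}:=\inf_\Gamma\Theta(\Gamma)$
is positive, and every value in $(\underline{\Theta},\pi)$ is attained. This is
(i). If $p<\pJL$, Theorem~\ref{A}~(iv) gives $\underline{\Theta}<\Theta^*$, so
the infimum is attained. It also gives infinitely many roots of
$\Theta(\Gamma)=\Theta^*$. This proves (ii) and (iii).

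For (iv), let $\Gamma_1:=(N/p)^{1/(p-1)}$ and
$\overline{\Theta}:=\sup_{\Gamma\ge\Gamma_1}\Theta(\Gamma)<\pi$. A value in
$(\overline{\Theta},\pi)$ is attained only on $(0,\Gamma_1)$, and there exactly
once by Lemma~\ref{smallsol}. Every regular radial solution of the linearized
equation is a multiple of $w$, and $w(\Theta(\Gamma))\ne0$. Thus the solution
is nondegenerate.
\end{proof}

\end{document}
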